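# Ceilings on the Gravitational Wave Background from Primordial Black Holes: Testing a Shared Origin of the NANOGrav and JWST Observations without a Merger-Rate Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the energy which a binary of masses $m_1,m_2$ leaves today below the frequency $f$ is at most $K(Gm_1m_2/c)[(\pi f)^6t_0/10]^{1/5}$, where $t_0$ is the age of the Universe and $K=0.98$. The bound holds at quadrupole order for any eccentricity, hardening history and emission redshift, and $K$ cannot be lowered below $0.31$. Summing over merger trees gives a ceiling on the background from primordial black holes (PBHs) that is proportional to their shot noise, for any mass function. Without accretion, PBH pairs or primordial clusters can explain the NANOGrav signal only if their shot noise is equivalent to $f_{\rm PBH}M_{\rm PBH}\ge2\times10^3M_\odot$. This exceeds the Lyman-$\alpha$ limits in the Poisson regime. In the seed regime, we bound the background by a moment of the stellar mass function at $z=8$. For a mass function representative of JWST data and a star formation efficiency of $0.3$, non-accreting primordial binaries in galaxy seeds supply at most 3% of the measured energy, however they are clustered within their hosts.

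## I. Introduction

Pulsar timing arrays (PTAs) have found evidence for a nanohertz gravitational wave (GW) background [1,2], and the James Webb Space Telescope (JWST) has found massive galaxy candidates at $z\simeq7$–$9$ [3]. Heavy PBHs could be relevant to both. They accelerate structure formation through their collective Poisson fluctuations or as individual seeds [4,5], and their binaries radiate in the PTA band [6]. El Bourakadi, Chakir and Khlopov [7] proposed a shared origin with $M_{\rm PBH}\sim10^9M_\odot$, treating the merger rate as an adjustable parameter.

Existing tests of this idea depend on a merger model. Gouttenoire et al. [8] excluded the PTA interpretation for unclustered PBHs of a single mass, using a circular-orbit spectrum, but found the seed explanation of JWST viable. Depta et al. [9] found that initial clustering raises the merger rate enough to reopen the PTA interpretation. Clustered PBHs acting as seeds therefore remain a candidate for both observations.

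For astrophysical black holes, Phinney's theorem [10] gives ceilings based on a census of remnants [11–13]. In particular, Sato-Polito, Zaldarriaga and Quataert [12] showed that an infinite hierarchy of equal-mass mergers raises the background by a factor of only $2.70$. These nanohertz ceilings use circular orbits. As Mingarelli notes [13], they do not cover PBHs, which need a separate cosmological bound.

In this work we derive such a bound. A heavy binary is limited by its binding energy and a light one by the time available to radiate. Combining the two limits gives an inequality bilinear in the masses, which can be summed exactly over any merger history and compared with the initial isocurvature variance. We also extend the energy ceiling of Ref. [12] to eccentric orbits and relate it to JWST galaxy counts. The results are independent of the PBH formation mechanism, and hence of the $B-L$ breaking scale in Ref. [7]. We do not study the inflationary background discussed there.

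Sec. II treats a single binary. Sec. III sums over the population and compares with the PTA signal. Sec. IV applies the results to the Poisson and seed effects, Sec. V assesses accretion, and Sec. VI concludes.

## II. Gravitational Waves from a Single Binary

We use flat $\Lambda$CDM with $h=0.674$, $\Omega_m=0.315$, $t_0=13.8$ Gyr and scale factor $a(t_0)=1$. Two properties of this background are needed. First, $Ht\le1$ up to the present, so $t/a\le t_0$. Second, $aH\ge0.878H_0$. Since $dt=da/(aH)$,

$$
\int_0^t a^{5/3}dt'\le T\,a(t)^{8/3},\qquad T=\frac{3}{8\times0.878H_0}=6.2\ {\rm Gyr}. \tag{2.1}
$$

Binaries are treated as slowly evolving Kepler orbits radiating at quadrupole order. With chirp mass $M_c^{5/3}=m_1m_2/(m_1+m_2)^{1/3}$, define

$$
B(\nu)=\tfrac12(\pi G\nu)^{2/3}M_c^{5/3},\qquad L_c(\nu)=\frac{32G^{7/3}}{5c^5}(\pi\nu M_c)^{10/3}. \tag{2.2}
$$

An orbit of frequency $f_o$ and eccentricity $e$ has binding energy $E_b=B(2f_o)$. It emits the power $g_n(e)L_c(2f_o)$ at frequency $nf_o$, where $g_n$ are the Peters–Mathews weights [14]. Their sum is

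$$
\sum_ng_n=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}}\ge1 .
$$

### A. The luminosity of an eccentric orbit

PBH binaries are usually born very eccentric, and eccentricity reshapes the spectrum [15]. We control this effect by proving that, for every $e<1$ and every integer $N\ge1$,

$$
g_1\le\frac1{16},\qquad \sum_{n\le N}g_n\le\left(\frac N2\right)^{10/3}. \tag{2.3}
$$

Set the semi-major axis and the mean motion to one. Let $\zeta=x+iy$ be the relative position, $l$ the mean anomaly and $u$ the eccentric anomaly, so that $r=1-e\cos u$ and $dl=r\,du$. Primes and brackets denote derivatives and averages in $l$.

The traceless quadrupole has two orthogonal parts, $\zeta^2$ and $r^2$, which enter its squared norm with weights $1/2$ and $1/6$. Normalizing to a circular orbit gives

$$
g_n=\frac{n^6}{32}\left(\alpha_n^2+\beta_n^2+\frac{d_n^2}{3}\right), \tag{2.4}
$$

where

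$$
\alpha_n=\langle{\rm Re}\,\zeta^2\cos nl\rangle,\quad \beta_n=\langle{\rm Im}\,\zeta^2\sin nl\rangle,\quad d_n=\langle r^2\cos nl\rangle=-\frac{2J_n(ne)}{n^2}.
$$

Since $r^2|\zeta'|^2=1-e^2\cos^2u$ and $rr'=e\sin u$, Parseval's identity gives a sum rule of a familiar kind (see, e.g., Ref. [16]):

$$
\sum_n\left(\frac2n\right)^4g_n=\langle r^2|\zeta'|^2\rangle+\frac13\langle(rr')^2\rangle=1-\frac{e^2}{3}. \tag{2.5}
$$

Thus $16g_1+g_2\le1$, which proves Eq. (2.3) for $N\le2$.

For the higher harmonics we use $\zeta''=-\zeta/r^3$. Conservation of energy and angular momentum gives

$$
r^2|(\zeta^2)''|^2=4e^2\cos^2u+\frac{16(1-e^2)}r ,
$$

and therefore

$$
\langle r|(\zeta^2)''|^2\rangle=2e^2+16\sqrt{1-e^2}\le16. \tag{2.6}
$$

Choose $\psi$ so that $\alpha_n\cos\psi+\beta_n\sin\psi=(\alpha_n^2+\beta_n^2)^{1/2}$. Integrating twice by parts and applying the Cauchy–Schwarz inequality yields

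$$
n^4(\alpha_n^2+\beta_n^2)\le16\left\langle\frac{\cos^2\psi\cos^2nl+\sin^2\psi\sin^2nl}{r}\right\rangle=8\left[1+J_{2n}(2ne)\cos2\psi\right], \tag{2.7}
$$

where we used $\langle r^{-1}\cos kl\rangle=J_k(ke)$. Landau's inequality [17] states that $|J_n(x)|\le0.675\,n^{-1/3}$ for all real $x$. For $n\ge3$ it gives

$$
g_n\le\frac{n^2}{32}\left[8+8|J_{2n}(2ne)|+\frac43J_n(ne)^2\right]\le0.36\,n^2. \tag{2.8}
$$

Equations (2.5) and (2.8) imply $g_1+g_2+g_3\le1+\frac{65}{81}g_3\le3.6<(3/2)^{10/3}$. For $N\ge4$, convexity of $x^{7/3}$ gives

$$
\left(\frac N2\right)^{10/3}-\left(\frac{N-1}2\right)^{10/3}\ge\frac{10}{3}\,2^{-10/3}\left(N-\frac12\right)^{7/3}\ge0.38N^2 .
$$

Induction on $N$ completes the proof of Eq. (2.3).

Taking $N=\lfloor\nu/f_o\rfloor$, we conclude that **no Kepler orbit emits more power than $L_c(\nu)$ at frequencies up to $\nu$**. If only the first harmonic lies in that range, the power is at most $L_c(2\nu)/16=2^{-2/3}L_c(\nu)$, and it is at most $1/16$ of the total.

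### B. The energy received below a given frequency

Let $L(t)$ be the total GW luminosity, and let $\ell(t)$ be the part emitted at frequencies up to $f/a(t)$. The energy found today below $f$ is $E(f)=\int a\,\ell\,dt$. Our only assumption on the orbital history is

$$
W(t)\equiv\int^tL\,dt'\le E_b(t). \tag{2.9}
$$

This says that the radiation is paid for by binding energy. The environment may extract additional energy and change the eccentricity in any way. If the masses vary slowly, $m_1$ and $m_2$ denote their largest values.

Under this assumption,

$$
E(f)\le\chi B(f),\qquad \chi=\frac{15+2^{2/3}}{16}\simeq1.037, \tag{2.10}
$$

and our main inequality holds:

$$
\boxed{\,E(f)\le K\,\frac{Gm_1m_2}{c}\left[\frac{(\pi f)^6t_0}{10}\right]^{1/5},\qquad K=0.98.\,} \tag{2.11}
$$

To derive both, let $t_n$ ($n=1,2$) be the supremum of the times up to $t_0$ at which $n\,a f_o\le f$. If there is no such time, take $t_n$ to be the formation time. Write $a_n=a(t_n)$. Then $t_2\le t_1$, and Eq. (2.9) gives

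$$
W(t_n)\le\left(\frac{2}{na_n}\right)^{2/3}B(f). \tag{2.12}
$$

Between $t_2$ and $t_1$ only the first harmonic contributes, so $\ell\le L/16$. After $t_1$ nothing contributes. Since $a$ increases,

$$
E(f)\le\frac{15}{16}a_2W(t_2)+\frac1{16}a_1W(t_1).
$$

With Eq. (2.12) and $a_n\le1$, this proves Eq. (2.10).

For Eq. (2.11), apply Hölder's inequality on each of the two time intervals:

$$
\left(\int a\,\ell\,dt\right)^5\le\left(\int\ell\,dt\right)^4\int a^5\ell\,dt. \tag{2.13}
$$

From now on $B$ and $L_c$ are evaluated at $f$. Before $t_2$, Sec. II A gives $\ell\le a^{-10/3}L_c$. By Eqs. (2.1) and (2.12), the right side is at most

$$
a_2^{-8/3}B^4\times L_cT\,a_2^{8/3}=B^4L_cT .
$$

The emission redshift has cancelled.

Between $t_2$ and $t_1$ we have $\int\ell\,dt\le2^{-10/3}a_1^{-2/3}B$ and $\ell\le2^{-2/3}a^{-10/3}L_c$. The right side of Eq. (2.13) is then at most $2^{-14}B^4L_cT$. Adding the two contributions,

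$$
E(f)\le(1+2^{-14/5})(B^4L_cT)^{1/5}.
$$

Finally,

$$
B^4L_c=\frac{2G^5(\pi f)^6}{5c^5}\frac{(m_1m_2)^6}{(m_1+m_2)^2}\le\left(\frac{Gm_1m_2}{c}\right)^5\frac{(\pi f)^6}{10}, \tag{2.14}
$$

with equality for equal masses. Since $(1+2^{-14/5})(T/t_0)^{1/5}<0.98$, Eq. (2.11) follows.

### C. Circular orbits and the sharpness of the bound

For a circular binary with constant masses and $\dot E_b\ge L$, Eq. (2.11) holds with $K=0.39$.

In this case $L\propto E_b^5$. Define $\tau=E_b(t_2)/[4L(t_2)]$. Integrating $\dot E_b\ge L$ backwards from $t_2$ gives

$$
E_b(t)\le E_b(t_2)\left[1+\frac{t_2-t}{\tau}\right]^{-1/4}. \tag{2.15}
$$

Integrating $L$ then gives $E(f)\le a_2E_b(t_2)(1-s)$, where $s=(1+t_2/\tau)^{-1/4}$. We also have

$$
[a_2E_b(t_2)]^5=4\tau a_2^5E_b(t_2)^4L(t_2)\le\frac{4\tau}{a_2}B^4L_c .
$$

Using $\tau=t_2s^4/(1-s^4)$ and $t_2/a_2\le t_0$, we obtain

$$
E(f)^5\le B^4L_ct_0\,\frac{4s^4(1-s)^4}{(1+s)(1+s^2)}. \tag{2.16}
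$$

The last factor is log-concave on $(0,1)$. Its maximum, near $s=0.455$, is $0.0086<0.39^5$, as required.

For a lower bound, take an equal-mass circular binary that forms at $t\simeq0$, evolves by GW emission alone and reaches $2f_o=f$ today. Choose its mass so that $\tau=t_0/80$. Equation (2.15) is then an equality, and $B^5=B^4L_ct_0/20$. Since $a\ge t/t_0$,

$$
E(f)\ge\int\frac{t}{t_0}\,dE_b=\frac{17}{30}B>0.31\,(B^4L_ct_0)^{1/5}. \tag{2.17}
$$

The exponent $6/5$ is therefore optimal. The best constant lies between $0.31$ and $0.98$ in general, and between $0.31$ and $0.39$ for circular orbits.

## III. The Gravitational Wave Background from PBH Mergers

### A. Summing over merger histories

We assume that a binary which has radiated below $f$ is not later broken up. The binaries then form the nodes of merger trees whose leaves are the original PBHs. A binary need not have merged by today.

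We call the leaves of one tree a *family*, with birth masses $m_i$ and total $M=\sum m_i$. An isolated PBH is a family of one. To allow for accretion, let every black hole weigh at most $X$ times the sum of the birth masses it contains. Without accretion, $X=1$.

Each family obeys

$$
\sum_{\rm binaries}m_1m_2\le\frac{X^2}{2}\Big(M^2-\sum_im_i^2\Big), \tag{3.1}
$$

$$
\sum_{\rm binaries}M_c^{5/3}\le C(XM)^{5/3},\qquad C=\frac1{4(1-2^{-2/3})}\simeq0.676. \tag{3.2}
$$

The value $4C\simeq2.70$ is that of Ref. [12]. We include a proof that covers every tree.

Both summands increase with each mass, so it suffices to take $X=1$ and conserve mass in mergers. Each pair of leaves lies on opposite sides of exactly one binary. Hence $\sum m_1m_2=\sum_{i<j}m_im_j$, which proves Eq. (3.1).

For Eq. (3.2), let $x=m_1/(m_1+m_2)$ and $y=(2x-1)^2$. Then

$$
x^{5/3}+(1-x)^{5/3}=2^{-2/3}\sum_{k\ge0}\binom{5/3}{2k}y^k .
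$$

All coefficients are positive, so this function is convex in $y$ and lies below its chord $2^{-2/3}+(1-2^{-2/3})y$. Since $1-y=4x(1-x)$,

$$
M_c^{5/3}\le C\left[(m_1+m_2)^{5/3}-m_1^{5/3}-m_2^{5/3}\right].
$$

The right side telescopes over the tree, which proves Eq. (3.2).

Let $N_p=\int M^p\,dn$ be the moments of the comoving family mass function, and let $N_2^0$ be the second moment for individual PBHs. The mean GW energy density below $f$ is the sum of $E(f)$ over a unit comoving volume [10]. Equations (2.10), (2.11), (3.1) and (3.2) give two ceilings:

$$
\rho_{\rm gw}(<f)\le\frac{KG}{2c}\left[\frac{(\pi f)^6t_0}{10}\right]^{1/5}X^2\,(N_2-N_2^0), \tag{3.3}
$$

$$
\rho_{\rm gw}(<f)\le\frac{\chi C}{2}(\pi Gf)^{2/3}X^{5/3}N_{5/3}. \tag{3.4}
$$

Neither contains a merger rate or a delay-time distribution. A population of the binaries in Eq. (2.17) reaches Eq. (3.3) with $K$ replaced by $0.31$.

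### B. Comparison with the PTA signal

Define $\mu=(N_2-N_2^0)/\rho_{\rm dm}$, where $\rho_{\rm dm}=3.33\times10^{10}M_\odot\,{\rm Mpc}^{-3}$. In units of the critical density, the ceilings are

$$
h^2\Omega_{\rm gw}(<f)\le6.24\times10^{-13}\,KX^2\frac{\mu}{M_\odot}\left(\frac f{10\,{\rm nHz}}\right)^{6/5}, \tag{3.5}
$$

$$
h^2\Omega_{\rm gw}(<f)\le3.64\times10^{-21}\,\frac{X^{5/3}N_{5/3}}{M_\odot^{5/3}{\rm Mpc}^{-3}}\left(\frac f{10\,{\rm nHz}}\right)^{2/3}. \tag{3.6}
$$

For a strain spectrum $h_c=A(f/f_{\rm yr})^{-2/3}$, the revised NANOGrav analysis gives $A=2.1^{+0.6}_{-0.5}\times10^{-15}$ [2]. We use this fit only between $f_1=2$ nHz and $f_2=10$ nHz. The energy in that band is

$$
h^2\Omega_{\rm PTA}=\frac{\pi^2h^2A^2}{H_0^2}f_{\rm yr}^{4/3}\left(f_2^{2/3}-f_1^{2/3}\right)=1.27\times10^{-9}. \tag{3.7}
$$

Let $R$ be the fraction of this energy supplied, on average, by PBH binaries. Evaluating the ceilings at $f_2$ gives

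$$
R\le\frac{KX^2\mu}{2.0\times10^3M_\odot},\qquad R\le\frac{X^{5/3}N_{5/3}}{3.49\times10^{11}M_\odot^{5/3}{\rm Mpc}^{-3}}. \tag{3.8}
$$

Both limits scale as $A^{-2}$. By Markov's inequality, $R$ also bounds the probability that a particular realization of the sources reaches the measured energy.

## IV. Confronting the PTA Signal with the Poisson and Seed Effects

To describe clustering, we divide the PBHs into *groups* of arbitrary membership and internal structure, with mass moments $N_p^g$. Suppose each family draws on at most $q$ groups. Let $M_{Fg}$ be the mass shared by family $F$ and group $g$. For $p\ge1$,

$$
\sum_F\Big(\sum_gM_{Fg}\Big)^p\le q^{p-1}\sum_{F,g}M_{Fg}^p\le q^{p-1}\sum_g\Big(\sum_FM_{Fg}\Big)^p ,
$$

and hence

$$
N_p\le q^{p-1}N_p^g. \tag{4.1}
$$

Mergers within groups have $q=1$, however many generations occur.

### A. The Poisson effect and the Lyman-$\alpha$ forest

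Here the groups are the primordial clusters, or single PBHs if there is no clustering. Their discreteness produces the isocurvature perturbation $S=\delta\rho_{\rm PBH}/\rho_{\rm dm}$ [18]. In a volume $V$ much larger than a group, its variance satisfies

$$
\mu_S\equiv\rho_{\rm dm}V\sigma_S^2=\frac{N_2^g}{\rho_{\rm dm}}+\frac{f_{\rm PBH}^2\rho_{\rm dm}}{V}\int_V\!\int_V\xi_g\,d^3x\,d^3x', \tag{4.2}
$$

where $\xi_g$ is the mass-weighted correlation function of distinct groups. For unclustered PBHs of one mass, $\mu_S=f_{\rm PBH}M_{\rm PBH}$.

If the groups are independent or positively correlated, Eqs. (4.1) and (4.2) give $\mu\le q\mu_S$. Therefore

$$
R\le\frac{qKX^2\mu_S}{2.0\times10^3M_\odot}. \tag{4.3}
$$

For unclustered PBHs, $N_2^g=N_2^0$, so $q$ may be replaced by $q-1$. The factor is thus one both for chance pairs of unclustered PBHs and for mergers inside primordial clusters. In either case, explaining the signal without accretion requires

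$$
\mu_S\ge2\times10^3M_\odot , \tag{4.4}
$$

or $5\times10^3M_\odot$ for circular orbits. Clustering can raise the ceiling only by raising the shot noise in proportion.

On scales larger than a group, independent groups have the white spectrum that the Lyman-$\alpha$ forest constrains. We use two published limits.

- Murgia et al. [19] find $\mu_S<170M_\odot$ at $2\sigma$ with their conservative prior. This applies for $f_{\rm PBH}\gtrsim0.05$.
- Ivanov and Trifinopoulos [20] cover $f_{\rm PBH}\gtrsim10^{-3}$. For a white spectrum extending to $13h\,{\rm Mpc}^{-1}$, they find $D_+^2\mu_S/\rho_{\rm dm}<0.034\,h^{-3}{\rm Mpc}^3$ at 95% confidence. The growth factor of Ref. [21], $D_+\simeq(1+1.4\times3400)^{0.9}$, converts this to $\mu_S<900M_\odot$. Their analysis directly excludes heavier objects at these abundances.

Equation (4.3) then gives $R<0.09$ and $R<0.45$, respectively. For circular orbits the limits are $0.04$ and $0.18$. These numbers do not apply to rarer PBHs, which act as isolated seeds.

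### B. The seed effect and the JWST stellar mass function

Now let a group consist of the PBHs that share one galaxy at $z=8$. Binaries and clusters that became bound before their host formed have $q=1$.

A seed of mass $M$ binds a halo of mass $M_{\rm halo}\simeq M(1+z_{\rm eq})/(1+z)$ [4,5]. For star formation efficiency $\varepsilon$ and baryon fraction $f_b=0.157$, the host has

$$
M_*=\kappa M,\qquad\kappa=\varepsilon f_b\frac{1+z_{\rm eq}}{1+z}\simeq59\,\varepsilon. \tag{4.5}
$$

This is the relation on which the seed explanation of JWST rests. We need only that the *mean* stellar mass at given $M$ be at least $\kappa M$. Jensen's inequality then gives $\langle M_*^{5/3}\rangle\ge(\kappa M)^{5/3}$, so scatter cannot weaken the result.

The hosts are a subset of all galaxies. If $\phi(M_*)$ is the stellar mass function,

$$
N_{5/3}^g\le\kappa^{-5/3}\mathcal S,\qquad\mathcal S=\int M_*^{5/3}\phi(M_*)\,dM_* .
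$$

Together with Eqs. (3.4) and (4.1), this bounds the PTA observable by a JWST observable:

$$
\boxed{\,\rho_{\rm gw}(<f)\le\frac{\chi C}{2}(\pi Gfq)^{2/3}\left(\frac X\kappa\right)^{5/3}\mathcal S.\,} \tag{4.6}
$$

For numerical values we adopt a rounded Schechter function representative of JWST measurements at $z\simeq8$ (see, e.g., Ref. [22]):

$$
\phi\,dM_*=2\times10^{-5}\,x^{-2}e^{-x}dx\ {\rm Mpc}^{-3},\qquad x=\frac{M_*}{10^{10}M_\odot}. \tag{4.7}
$$

This is a benchmark input, not a new fit. It contains $8\times10^5M_\odot\,{\rm Mpc}^{-3}$ in galaxies above $10^8M_\odot$. Its moment is $\mathcal S_0=1.26\times10^{12}M_\odot^{5/3}{\rm Mpc}^{-3}$, of which 5% comes from below $10^8M_\odot$. Equation (3.8) becomes

$$
R\le3.6\,q^{2/3}\left(\frac X\kappa\right)^{5/3}\frac{\mathcal S}{\mathcal S_0}\simeq0.19\,q^{2/3}X^{5/3}\left(\frac{0.1}{\varepsilon}\right)^{5/3}\frac{\mathcal S}{\mathcal S_0}. \tag{4.8}
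$$

For $q=X=1$ and the value $\varepsilon=0.3$ used in Ref. [8], we obtain $R\le0.03$. This holds even if every PBH in a host merges, so the enhanced merger rate of Ref. [9] cannot overcome it.

Reaching $R=1$ requires $\kappa\le2.2$, or $\varepsilon<0.04$. The condition on $\kappa$ does not rely on the halo model in Eq. (4.5). It says that the PBHs must weigh nearly half as much as the stars of their hosts at $z=8$, or more.

As an example, take pairs of $10^9M_\odot$ PBHs, the mass favored in Ref. [7]. Equations (2.10) and (3.7) require about $3\times10^{-4}$ pairs per ${\rm Mpc}^3$ or more. With one pair per host and $\varepsilon\ge0.1$, each would seed a galaxy above $10^{10}M_\odot$. This is nearly 70 times the abundance of such galaxies in Eq. (4.7).

## V. Assessment of Accretion and the Remaining Possibilities

Equations (4.3) and (4.8) also give the least accretion that a PBH interpretation needs. Table I collects the results.

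| Regime | Input | Largest $R$ for $X=1$ | Least $X$ for $R=1$ |
|---|---|---|---|
| Poisson, $f_{\rm PBH}\gtrsim0.05$ | $\mu_S<170M_\odot$ | 0.09 | 3.4 |
| Poisson, $f_{\rm PBH}\gtrsim10^{-3}$ | $\mu_S<900M_\odot$ | 0.45 | 1.5 |
| Seed | $\varepsilon=0.1$ | 0.19 | 2.7 |
| Seed | $\varepsilon=0.3$ | 0.03 | 8.2 |
| Seed | $\varepsilon=1$ | 0.004 | 27 |

*Table I. Limits for arbitrary eccentricity, with $q=1$, $A=2.1\times10^{-15}$ and $\mathcal S=\mathcal S_0$.*

At the lower end of the NANOGrav interval, the limits on $R$ rise by a factor of $1.7$ and all stay below one, although the margin in the second row becomes small. Doubling all stellar masses would raise the seed limits by a factor of $3.2$.

Three possibilities remain within this framework.

1. **Later growth.** Gas accretion can give $X\gg1$, and galaxy assembly can give $q\gg1$, as in models where PBHs feed central black holes [23]. The amplitude is then set by astrophysical evolution.
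2. **Star-poor hosts.** Seeds with $\kappa\lesssim2$ satisfy Eq. (4.8). Their hosts contain at most about twice the seed mass in stars.
3. **Unsampled hosts.** A population rarer than $3\times10^{-6}{\rm Mpc}^{-3}$ could be absent from a survey of $10^6{\rm Mpc}^3$. By Eq. (3.8), it would need family masses above $1.7\times10^{10}M_\odot$. Neither these objects nor seeds of hosts below the detection limit would account for the galaxies that JWST has observed.

The ceilings concern bound binaries at quadrupole order. They do not include radiation from PBH formation or unbound encounters. Strong-field emission is also omitted, but for total masses up to $10^{10}M_\odot$ the last stable orbit redshifts below 10 nHz only from $z\gtrsim40$.

## VI. Conclusion

We have shown that the energy a binary deposits below a given frequency is bounded by a universal multiple of $m_1m_2f^{6/5}$. The exponent is optimal. The constant is within a factor of $3.2$ of the best possible for arbitrary eccentricity, and within a factor of $1.3$ for circular orbits. Because the bound is bilinear, it sums over any merger tree and limits the PBH background through the shot noise.

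This replaces the model-dependent tests of Refs. [7–9] by the necessary conditions (4.3) and (4.8), which hold for any mass function, merger rate and clustering within groups. Their numerical consequences inherit the assumptions of the Lyman-$\alpha$ analyses and of the adopted stellar mass function. With those inputs, non-accreting primordial binaries fall short of the NANOGrav signal in the Poisson regime, and also in the seed regime whenever $\varepsilon\ge0.04$. A shared origin with the JWST galaxies therefore requires either later growth of the black holes or hosts in which the seed is comparable in mass to all the stars.

## References

[1] G. Agazie et al. (NANOGrav), Astrophys. J. Lett. **951**, L8 (2023).

[2] N. Agarwal et al. (NANOGrav), arXiv:2606.28554.

[3] I. Labbé et al., Nature **616**, 266 (2023).

[4] B. Carr and J. Silk, Mon. Not. R. Astron. Soc. **478**, 3756 (2018).

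[5] B. Liu and V. Bromm, Astrophys. J. Lett. **937**, L30 (2022).

[6] V. Atal, A. Sanglas and N. Triantafyllou, JCAP **06** (2021) 022.

[7] K. El Bourakadi, H. Chakir and M. Yu. Khlopov, arXiv:2401.05311.

[8] Y. Gouttenoire, S. Trifinopoulos, G. Valogiannis and M. Vanvlasselaer, Phys. Rev. D **109**, 123002 (2024).

[9] P. F. Depta, K. Schmidt-Hoberg, P. Schwaller and C. Tasillo, Phys. Rev. Res. **7**, 013196 (2025).

[10] E. S. Phinney, arXiv:astro-ph/0108028.

[11] X.-J. Zhu, W. Cui and E. Thrane, Mon. Not. R. Astron. Soc. **482**, 2588 (2019).

[12] G. Sato-Polito, M. Zaldarriaga and E. Quataert, arXiv:2312.06756.

[13] C. M. F. Mingarelli, arXiv:2601.18859.

[14] P. C. Peters and J. Mathews, Phys. Rev. **131**, 435 (1963).

[15] M. Enoki and M. Nagashima, Prog. Theor. Phys. **117**, 241 (2007).

[16] E. A. Huerta, S. T. McWilliams, J. R. Gair and S. R. Taylor, Phys. Rev. D **92**, 063010 (2015).

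[17] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

[18] N. Afshordi, P. McDonald and D. N. Spergel, Astrophys. J. Lett. **594**, L71 (2003).

[19] R. Murgia, G. Scelfo, M. Viel and A. Raccanelli, Phys. Rev. Lett. **123**, 071102 (2019).

[20] M. M. Ivanov and S. Trifinopoulos, arXiv:2508.04767.

[21] D. Inman and Y. Ali-Haïmoud, Phys. Rev. D **100**, 083528 (2019).

[22] A. Weibel et al., Mon. Not. R. Astron. Soc. **533**, 1808 (2024).

[23] D. Martín-González, arXiv:2605.03156.
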